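\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,stmaryrd,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\LL}{\mathbf{L}^2}
\newcommand{\Lpot}{\mathbf{L}^2_{\mathrm{pot}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sn}[1]{\llbracket #1\rrbracket}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Scaling limits and homogenization by contraction]{Scaling limits and stochastic homogenization of nonlinear parabolic equations by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardaliaguet, Dirr and Souganidis proved that a continuous version of the Funaki--Spohn model has a deterministic scaling limit, and that strongly monotone parabolic equations in divergence form homogenize in space-time stationary ergodic media. We give a short proof of both results. The equation and its corrector problem are written as fixed point problems for strict contractions. Homogenization then reduces to a linear statement about the heat equation, which follows from the Leibniz rule on a dense set of stationary fields. No compactness argument and no growth estimate for correctors is needed. The scaling limit is shown to hold almost surely as well as in mean square.
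\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two limits as $\ep\to0$. The first is that of the stochastic partial differential equation
\begin{equation}\label{FS}
\begin{cases}
\displaystyle dU^\ep=\div\mathcal A\Big(DU^\ep,\frac x\ep,\frac t{\ep^2},\omega_1\Big)dt+\sum_{k\in\Z^d}A\Big(\frac x\ep-k\Big)\cdot dB^{k,\ep}_t\ \ \text{in }\R^d\times(0,\infty),\\
U^\ep(\cdot,0)=u_0.
\end{cases}
\end{equation}
Here $B^{k,\ep}_t=\ep B^k_{t/\ep^2}$, the $B^k$ are independent Brownian motions, and $A$ is smooth and compactly supported. The field $\mathcal A$ is strongly monotone, Lipschitz continuous, stationary and ergodic in space-time, and independent of the noise.

The second is the limit of
\begin{equation}\label{pde}
\partial_tu^\ep-\div a\Big(Du^\ep,\frac x\ep,\frac t{\ep^2},\omega\Big)=f\ \ \text{in }\R^d\times(0,T),\qquad u^\ep(\cdot,0)=u_0,
\end{equation}
for a field $a$ of the same kind and square integrable data. Sections~\ref{sec:hom} and~\ref{sec:FS} give the exact hypotheses.

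Cardaliaguet, Dirr and Souganidis \cite[Theorems 3.7 and 4.1]{CDS} showed that, in both cases, the solutions converge in weighted $L^2$ spaces to the solution of a deterministic problem
\begin{equation}\label{ivp}
\partial_t\ol u-\div\ol a(D\ol u)=f\ \ \text{in }\R^d\times(0,T),\qquad\ol u(\cdot,0)=u_0,
\end{equation}
with $f=0$ in the case of \eqref{FS}. Our purpose is to give a simpler proof of these two theorems. We also recover the two supporting theorems of \cite{CDS}, on eternal solutions of the stochastic heat equation and on sublinear correctors.

As in \cite{CDS}, one passes from \eqref{FS} to \eqref{pde} by subtracting a rescaled solution of
\begin{equation}\label{she}
dV=\Delta V\,dt+\sum_{k\in\Z^d}A(x-k)\cdot dB^k_t.
\end{equation}
This requires the long time limit of $DV$. We write that limit as a Wiener integral, so that one bound on the heat semigroup replaces the decorrelation estimates of \cite{CDS}.

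The main change is in the treatment of \eqref{pde}. For a suitable constant $\kappa$ we have $a(p)=\kappa(p+b(p))$, where $b$ is a strict contraction in $p$. With $L=\kappa^{-1}\partial_t-\Delta$, the equation becomes
\[
Lu^\ep=\div b\Big(Du^\ep,\frac x\ep,\frac t{\ep^2},\omega\Big)+\kappa^{-1}f.
\]
The operator $DL^{-1}\div$ has norm at most one, both in a weighted space on $\R^d\times(0,T)$ and on stationary fields. Hence $Du^\ep$ and the gradient of the corrector are fixed points of strict contractions, and it remains to compare the two versions of this linear operator on rapidly oscillating data. By ergodicity, the fields $LG$, with $G$ smooth and stationary, are dense among stationary fields of mean zero. On such a field the operator is simply $LG\mapsto D\div G$, and the comparison is the Leibniz rule.

In \cite{CDS}, the corrector is obtained by elliptic regularization in time, exhaustion by bounded domains and two applications of Minty's method. The central energy identity \cite[Lemma 3.5]{CDS} is deduced from a sublinearity theorem. Homogenization then uses parabolic sublinearity of the corrector, the Aubin--Lions lemma and Minty's method once more. None of these steps occurs in our proof of homogenization. Its only external inputs are basic facts about stationary fields, the ergodic theorem and the solvability of the linear heat equation. It also approximates $Du^\ep$ in the strong topology; see \eqref{final}.

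The lattice model behind \eqref{FS} is due to Funaki and Spohn \cite{FS}, whose limit theorem was made quantitative by Armstrong and Dario \cite{AD}. Homogenization of linear parabolic equations in space-time random media goes back to Zhikov, Kozlov and Oleinik \cite{ZKO}. Proofs based on sublinear correctors can be found in Bella, Chiarini and Fehrman \cite{BCF} and Fehrman \cite{Fe}, and rates under mixing conditions in Armstrong, Bordas and Mourrat \cite{ABM} and Lau \cite{Lau}. For nonlinear equations, the work closest to \cite{CDS} is that of Efendiev and Pankov \cite{EP}.

Several of our ingredients are classical. The reduction of a strongly monotone equation to a contraction is Zarantonello's \cite{Za}. Perturbation around a constant coefficient operator is known in homogenization as the Lippmann--Schwinger formulation; see \cite{GP,MS,BL} for elliptic cell problems and Conlon and Fahim \cite{CF} for linear parabolic equations on the lattice. The density argument is that of von Neumann's ergodic theorem, and approximation by derivatives of stationary fields is standard in the elliptic theory \cite[Chapter 7]{JKO}. Piecewise constant slopes were used for monotone operators by Dal Maso and Defranceschi \cite{DD}, and also in \cite{CDS}. Our contribution is to combine these ideas, through Lemma~\ref{lem:osc}, so that the contraction itself yields the limit $\ep\to0$.

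\subsection*{Organization of the paper}
Section~\ref{sec:lin} deals with \eqref{she}. Section~\ref{sec:hom}, which can be read independently, treats \eqref{pde}. The two are combined in section~\ref{sec:FS}. The Appendix proves the sublinearity of the corrector, which is not used elsewhere.

\subsection*{Notation}
Throughout, $\ep\in(0,1]$, and $D$, $\div$ and $\Delta$ act in space. A \emph{subscript} $\ep$ denotes parabolic rescaling: $F_\ep(x,t)=F(x/\ep,t/\ep^2)$. For $R,\theta>0$ we set
\[
\Pi_R=(-R/2,R/2)^d\times(-R^2/2,R^2/2),\qquad\rho_\theta(x)=\exp\{-\theta(1+|x|^2)^{1/2}\}.
\]
Note that $|D\rho_\theta|\le\theta\rho_\theta$. The spaces $L^2_{\rho_\theta}$ and $H^1_{\rho_\theta}$ are taken with respect to $\rho_\theta\,dx$. We use the same symbol for a space of functions and for its vector valued version, and we often omit the arguments $(x,t,\omega)$.

\subsection*{Terminology}
A map $a:\R^d\to\R^d$ is called strongly monotone and Lipschitz continuous, with constant $C_0\ge1$, when
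\begin{equation}\label{mon}
(a(p)-a(q))\cdot(p-q)\ge C_0^{-1}|p-q|^2,\qquad|a(p)-a(q)|\le C_0|p-q|
\end{equation}
for all $p,q\in\R^d$. Given an action $\tau$ of $\Z^d\times\R$ on a probability space, a jointly measurable field $F$ is called stationary when
\[
F(x+k,t+s,\omega)=F(x,t,\tau_{k,s}\omega)\quad\text{for all }(k,s)\in\Z^d\times\R.
\]

\section{The linear problem}\label{sec:lin}

We state the result on \eqref{she}, prove one estimate for the heat semigroup, and conclude with It\^o's isometry.

\subsection{Assumptions and statement}
We suppose that
\begin{equation}\label{noise}
\begin{cases}
(B^k)_{k\in\Z^d}\text{ are independent two-sided Brownian motions in }\R^d,\\
A\in C_c^\infty(\R^d;\R^d).
\end{cases}
\end{equation}
Only increments matter, so we take $B^k_0=0$ and work on the canonical space $(\Omega_0,\mathcal F_0,\P_0)$, with the measure preserving shifts
$(\tau^0_{k,s}\omega)^l_t=\omega^{l+k}_{t+s}-\omega^{l+k}_s$.
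Adaptedness refers to the completed filtration of past increments. With $K_r=e^{r\Delta}A$, the solution of \eqref{she} which vanishes at $t=0$ is
\begin{equation}\label{V}
V(x,t)=\sum_{k\in\Z^d}\int_0^tK_{t-r}(x-k)\cdot dB^k_r.
\end{equation}

\begin{thm}\label{thm:lin}
Assume \eqref{noise}. There is an adapted, centered, stationary field $Z$ with $\sup_{x,t}\E|Z(x,t)|^2<\infty$ which solves
\begin{equation}\label{eqZ}
dZ_i=\Delta Z_i\,dt+\sum_{k\in\Z^d}\partial_iA(x-k)\cdot dB^k_t\ \ \text{in }\R^d\times\R,\quad i=1,\dots,d.
\end{equation}
For some $C=C(A,d)$ and all $x\in\R^d$ and $t\ge0$,
\begin{equation}\label{attr}
\E|DV(x,t)-Z(x,t)|^2\le C(1+t)^{-d/2},\qquad\E|V(x,t)|^2\le Ct^{1/2}.
\end{equation}
Every adapted solution $Z'$ of \eqref{eqZ} with $\sup_{z\in\R^{d+1}}\E\int_{z+\Pi_1}|Z'|^2<\infty$ differs from $Z$ by a deterministic constant. If $d\ge3$, the same existence and uniqueness statements hold for \eqref{she} in $\R^d\times\R$.
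\end{thm}

\subsection{An auxiliary estimate}

\begin{lem}\label{lem:kernel}
For every multi-index $\alpha$ there is $C=C(\alpha,A,d)$ such that
\[
\sum_{k\in\Z^d}|D^\alpha K_r(x-k)|^2\le C(1+r)^{-|\alpha|-d/2}\quad\text{for all }x\in\R^d,\ r>0.
\]
\end{lem}

\begin{proof}
For $r\le1$, sum Jensen's inequality $|D^\alpha K_r|^2\le e^{r\Delta}|D^\alpha A|^2$ over the translates, and use that $\sum_k|D^\alpha A(\cdot-k)|^2$ is bounded. For $r\ge1$, let $g_r$ be the heat kernel. By the Cauchy--Schwarz inequality,
\[
|D^\alpha K_r(x-k)|^2\le\|A\|_{L^1}\int_{\R^d}|D^\alpha g_r(x-y)|^2|A(y-k)|\,dy.
\]
Now $\sum_k|A(\cdot-k)|$ is bounded, and $\|D^\alpha g_r\|_{L^2}^2=Cr^{-|\alpha|-d/2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:lin}}
Define
\[
Z_i(x,t)=\sum_{k\in\Z^d}\int_{-\infty}^t\partial_iK_{t-r}(x-k)\cdot dB^k_r.
\]
The Wiener integral is a linear isometry from $L^2(\Z^d\times\R;\R^d)$ into $L^2(\Omega_0)$. By Lemma~\ref{lem:kernel}, the kernels defining $V$ and $Z$ and all their $x$-derivatives are bounded in this space, locally uniformly in $(x,t)$. Thus $V$ and $Z$ are well defined, and we may differentiate in $x$ and integrate in $(x,t)$ under the Wiener integral. For $s<t$,
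\[
{\bf 1}_{r<t}K_{t-r}-{\bf 1}_{r<s}K_{s-r}=\int_s^t{\bf 1}_{r<\sigma}\Delta K_{\sigma-r}\,d\sigma+{\bf 1}_{s\le r<t}A.
\]
This identity and its $x$-derivatives show that $V$ solves \eqref{she} and $Z$ solves \eqref{eqZ}. The isometry and the lemma also give a uniform bound on $\E|Z|^2$, and
\[
\E|DV-Z|^2(x,t)\le C\int_t^\infty\frac{dr}{(1+r)^{1+d/2}},\qquad
\E|V|^2(x,t)\le C\int_0^t\frac{dr}{(1+r)^{d/2}}.
\]
This proves \eqref{attr}.

The field $Z$ is adapted and centered. A change of variables gives the stationarity identity a.s.\ for each $x,t,k,s$. Extending $Z$ from $[0,1)^d\times\{0\}$ by this identity produces a modification for which it holds everywhere.

For uniqueness, note that $H=Z'-Z$ solves the heat equation in $\R^{d+1}$. The interior gradient estimate \cite[\S2.3.3]{Ev} reads
\[
|DH(z)|^2\le CR^{-2}\fint_{z+\Pi_R}|H|^2.
\]
Taking expectations and letting $R\to\infty$, we get $DH=0$, and then $\partial_tH=0$. So $H$ is a random constant. Being adapted, it is measurable with respect to the increments before any given time, and it is deterministic by Kolmogorov's zero-one law.

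If $d\ge3$, the bound of Lemma~\ref{lem:kernel} is integrable also for $\alpha=0$. The same arguments then apply to \eqref{V} with lower limit $-\infty$. \qed

\section{Homogenization of monotone parabolic equations in divergence form}\label{sec:hom}

Subsections~\ref{ss:env} and~\ref{ss:a} describe the setting. The effective field is constructed in subsection~\ref{ss:cor}, and the convergence is proved in subsection~\ref{ss:hom}.

\subsection{The environment}\label{ss:env}
We suppose that
\begin{equation}\label{env}
\begin{cases}
\tau\text{ is a jointly measurable, measure preserving and ergodic}\\
\text{action of }\Z^d\times\R\text{ on a probability space }(\Omega,\mathcal F,\P).
\end{cases}
\end{equation}
A stationary field $F$ is determined by the function $F(y,0,\omega)$ on the probability space $[0,1)^d\times\Omega$. Under this identification, the translations of $\R^{d+1}$ act through the usual suspension
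\[
(y,\omega)\mapsto\big(y+x-\lfloor y+x\rfloor,\ \tau_{\lfloor y+x\rfloor,t}\,\omega\big),\qquad(x,t)\in\R^{d+1},
\]
which is a measure preserving ergodic flow. We write
\[
\av F=\E\int_{[0,1)^d}F(y,0)\,dy=\E\int_{\Pi_1}F,
\]
and denote by $\LL$ the Hilbert space of stationary fields with $\|F\|_{\LL}^2=\av{|F|^2}<\infty$. The translations form a strongly continuous unitary group on $\LL$; see \cite[\S7.1]{JKO}. Convergence in $\LL$ implies convergence in $L^2(\Pi_R\times\Omega)$ for every $R$.

Let $\cC$ be the linear span of the space-time convolutions $\eta*F$, with $\eta\in C_c^\infty(\R^{d+1})$ and $F\in\LL$. It is dense in $\LL$ and stable under differentiation, and its elements have smooth realizations. Translation invariance gives $\av{(\eta*F)G}=\av{F(\check\eta*G)}$, where $\check\eta(z)=\eta(-z)$. Consequently, for any first order derivative $\partial$ in space or time,
\[
\av{\partial G}=0,\qquad\av{H\,\partial G}=-\av{G\,\partial H}\qquad(G,H\in\cC).
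\]
The closure of $\{DG:G\in\cC\}$ is denoted by $\Lpot$. Its elements have mean zero and are curl free, so they satisfy $D\div w=\Delta w$.

We use the ergodic theorem in the following form. If $F\ge0$ is stationary and $\av F<\infty$, then, a.s.,
\begin{equation}\label{erg}
F_\ep\,dx\,dt\to\av F\,dx\,dt\quad\text{vaguely on }\R^{d+1}\text{ as }\ep\to0.
\end{equation}
Indeed, for an ergodic flow, the averages of an integrable function over an increasing sequence of bounded convex sets, with inradii tending to infinity, converge a.s.\ to its mean \cite[Theorem 10.14]{Ka}. Apply this to the integer parabolic dilates of each rational box with a vertex at the origin. Monotonicity allows real dilation factors, and inclusion-exclusion allows all rational boxes. This gives \eqref{erg} for $F_\ep(\cdot+\ep y,\cdot,\omega)$ and a.e.\ $(y,\omega)$. The shift $\ep y$ does not affect vague limits.

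\subsection{The vector field}\label{ss:a}
The assumptions on $a:\R^d\times\R^d\times\R\times\Omega\to\R^d$ are that
\begin{equation}\label{hyp}
\begin{cases}
a(p,\cdot)\text{ is stationary for each }p,\text{ and }a(0,\cdot)\in\LL,\\
a(\cdot,x,t,\omega)\text{ satisfies \eqref{mon}, with }C_0\text{ independent of }(x,t,\omega).
\end{cases}
\end{equation}
We set
\[
\kappa=C_0^3,\qquad\gamma=(1-C_0^{-4})^{1/2}<1,\qquad b(p)=\kappa^{-1}a(p)-p,\qquad L=\kappa^{-1}\partial_t-\Delta.
\]
Expanding the square and using \eqref{mon}, we find
\begin{equation}\label{contr}
|b(p)-b(q)|^2\le\Big(1-\frac2{\kappa C_0}+\frac{C_0^2}{\kappa^2}\Big)|p-q|^2=\gamma^2|p-q|^2.
\end{equation}

\subsection{The corrector and the effective field}\label{ss:cor}
In this subsection, equations for random fields hold a.s.\ in the sense of distributions on $\R^{d+1}$.

\begin{thm}\label{thm:cor}
Assume \eqref{env} and \eqref{hyp}.

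\noindent{\rm(i)} For each $p\in\R^d$ there is a unique $w^p\in\Lpot$ such that
\begin{equation}\label{eqw}
\partial_tw^p=D\div a(p+w^p).
\end{equation}
The map $\ol a(p)=\av{a(p+w^p)}$ is strongly monotone and Lipschitz continuous. More precisely, $\ol a(p)=\kappa(p+\ol b(p))$, where $\ol b$ is $\gamma$-Lipschitz.

\noindent{\rm(ii)} There is a unique random field $\chi^p$, a.s.\ in $L^2_{\rm loc}(\R^{d+1})$, such that
\[
\int_{\Pi_1}\chi^p=0,\qquad D\chi^p\in\Lpot,\qquad\partial_t\chi^p=\div a(p+D\chi^p).
\]
Its gradient is $w^p$. For every $R$, $\int_{\Pi_R}|\ep\chi^p_\ep|^2\to0$ a.s.\ and in expectation.
\end{thm}

Since $\partial_t\chi^p$ is the divergence of a field in $\LL$, it belongs to the dual space ${\bf H}^{-1}_x$ of \cite{CDS}. Thus $\chi^p$ and $\ol a$ are the corrector and the effective field of that paper. We need only part (i), and postpone part (ii) to the Appendix. The proof of (i) rests on two linear lemmas.

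\begin{lem}\label{lem:dense}
Let $L^*=-\kappa^{-1}\partial_t-\Delta$. If $H\in\cC$ satisfies $LH=0$ or $L^*H=0$, then $H=\av H$. Moreover, $L\cC$ is dense in $\{F\in\LL:\av F=0\}$.
\end{lem}

\begin{proof}
We have $\av{H\,LH}=\av{H\,L^*H}=\av{|DH|^2}$. So either equation gives $DH=0$, and then $\partial_tH=0$. By ergodicity, $H=\av H$.

Next, the fields in $L\cC$ have mean zero. Let $F$ have mean zero and be orthogonal to $L\cC$. For $\eta\in C_c^\infty(\R^{d+1})$ and $G\in\cC$,
\[
\av{G\,L^*(\eta*F)}=\av{F\,L(\check\eta*G)}=0.
\]
Hence $L^*(\eta*F)=0$, so that $\eta*F=\av{\eta*F}=0$. As $\eta$ is arbitrary, $F=0$.
\end{proof}

We can now define $DL^{-1}\div$ on stationary vector fields.

\begin{lem}\label{lem:Gamma}
There is a unique bounded linear map $\Gamma:\LL\to\Lpot$ such that
\[
\Gamma(c+LG)=D\div G\quad\text{for all }c\in\R^d\text{ and all vector fields }G\in\cC.
\]
It satisfies
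\begin{equation}\label{Gbound}
|\av F|^2+\|\Gamma F\|_{\LL}^2\le\|F\|_{\LL}^2,
\end{equation}
and $\Gamma F$ is the only $w\in\LL$ with $\av w=0$ and $Lw=D\div F$.
\end{lem}

\begin{proof}
Let $F=c+LG$ and $\chi=\div G$. Then $c=\av F$ and $L\chi=\div LG$. Therefore
\[
\av{|D\chi|^2}=\av{\chi\,L\chi}=-\av{D\chi\cdot LG},
\]
and so $\|D\chi\|^2_{\LL}\le\|LG\|_{\LL}^2=\|F\|^2_{\LL}-|c|^2$. Thus $\Gamma$ is well defined and satisfies \eqref{Gbound} on a subspace which is dense by Lemma~\ref{lem:dense}. We extend it by continuity. The identity $L\Gamma F=D\div F$ is clear on this subspace and passes to the limit.

If $w$ is another solution with mean zero, then Lemma~\ref{lem:dense} gives $\eta*(w-\Gamma F)=0$ for all $\eta\in C_c^\infty(\R^{d+1})$. Hence $w=\Gamma F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}\,{\rm(i)}]
For $w\in\Lpot$ we have $D\div w=\Delta w$, so \eqref{eqw} reads $Lw=D\div b(p+w)$. By Lemma~\ref{lem:Gamma}, this is equivalent to
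\[
w=\Gamma b(p+w).
\]
The right-hand side is a strict contraction of $\Lpot$, by \eqref{contr}, \eqref{Gbound} and the fact that $b(0)\in\LL$. It therefore has a unique fixed point $w^p$.

Set $\ol b(p)=\av{b(p+w^p)}$, so that $\ol a(p)=\kappa(p+\ol b(p))$. Apply \eqref{Gbound} to $F=b(p+w^p)-b(q+w^q)$. Since $w^p-w^q$ has mean zero, we obtain
\[
|\ol b(p)-\ol b(q)|^2+\|w^p-w^q\|_{\LL}^2\le\gamma^2\big(|p-q|^2+\|w^p-w^q\|_{\LL}^2\big).
\]
Hence $\ol b$ is $\gamma$-Lipschitz. It follows that $\ol a$ is $\kappa(1+\gamma)$-Lipschitz and that $(\ol a(p)-\ol a(q))\cdot(p-q)\ge\kappa(1-\gamma)|p-q|^2$.
\end{proof}

\subsection{Homogenization}\label{ss:hom}
As in \cite{CDS}, solutions of initial value problems are distributional solutions in $L^2(0,T;H^1_{\rho_\theta})\cap C([0,T];L^2_{\rho_\theta})$.

\begin{thm}\label{thm:hom}
Assume \eqref{env} and \eqref{hyp}, and let $\ol a$ be given by Theorem~\ref{thm:cor}. Let $T>0$, $u_0\in L^2(\R^d)$ and $f\in L^2(\R^d\times(0,T))$. Then the solutions of \eqref{pde} and \eqref{ivp} satisfy, for every $\theta>0$,
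\[
\lim_{\ep\to0}\int_0^T\!\!\int_{\R^d}|u^\ep-\ol u|^2\rho_\theta\,dx\,dt=0\quad\text{a.s.\ and in expectation.}
\]
\end{thm}

We first write \eqref{pde} as a fixed point problem. We then study the heat equation with oscillating data, and finally prove the theorem.

\subsubsection{Preliminary estimates}
Fix $T$ and $\theta$. Set $\cO=\R^d\times(0,T)$ and
\[
m(x,t)=\rho_\theta(x)e^{-\kappa(1+\theta^2)t},\qquad\|g\|^2=\int_\cO|g|^2m\,dx\,dt.
\]
We call the corresponding space $L^2_m$. Its norm is equivalent to the one in the theorem. The factor in $t$ is chosen to give the constant one in the next lemma.

\begin{lem}\label{lem:heat}
For $g,f\in L^2_m$ and $v_0\in L^2_{\rho_\theta}$, the problem $Lv=\div g+f$, $v(\cdot,0)=v_0$, has a unique solution. If $Sg$ denotes the solution for $f=0$ and $v_0=0$, then
\begin{equation}\label{Sbound}
\|Sg\|^2+\|DSg\|^2\le\|g\|^2.
\end{equation}
\end{lem}

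\begin{proof}
The form $(v,\psi)\mapsto\int Dv\cdot D(\rho_\theta\psi)$ is bounded on $H^1_{\rho_\theta}$, and it is coercive after adding a multiple of the scalar product of $L^2_{\rho_\theta}$. For such forms, existence, uniqueness and the energy identity are given by the theorem of J.-L.~Lions \cite[Chapter 3]{LM}.

Let $v=Sg$ and $q=Dv+g$, so that $\kappa^{-1}\partial_tv=\div q$. We test this equation with $2vm$ and drop the nonnegative term at $t=T$:
\[
(1+\theta^2)\|v\|^2+2\int_\cO q\cdot Dv\,m\le-2\int_\cO v\,q\cdot Dm\le\theta^2\|v\|^2+\|q\|^2.
\]
Since $2q\cdot Dv=|q|^2+|Dv|^2-|g|^2$, this is \eqref{Sbound}.
\end{proof}

Let $h$ solve $Lh=\kappa^{-1}f$ with $h(\cdot,0)=u_0$. Suppose that $\beta(p,x,t)$ is measurable and $\gamma$-Lipschitz in $p$, with $\beta(0)\in L^2_m$. Then $u$ solves $\partial_tu-\kappa\div(Du+\beta(Du))=f$ with initial value $u_0$ if and only if
\begin{equation}\label{fix}
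u=h+S\beta(Du).
\end{equation}
By \eqref{Sbound}, the right-hand side is a strict contraction of $L^2(0,T;H^1_{\rho_\theta})$ for the norm $\|(u,Du)\|$. So there is exactly one solution. If $u'$ corresponds to a second such field $\beta'$, the same estimate gives
\begin{equation}\label{stab}
(1-\gamma)\|(u-u',Du-Du')\|\le\big\|\sup_p|\beta(p)-\beta'(p)|\big\|.
\end{equation}

This applies to \eqref{ivp} with $\beta=\ol b$. It applies a.s.\ to \eqref{pde} with $\beta=b_\ep$, since $b_\ep(0)\in L^2_m$ by Lemma~\ref{lem:erg} below. Picard iteration shows that $u^\ep$ is measurable in $\omega$, and uniqueness shows that the solutions do not depend on $\theta$.

\subsubsection{Oscillating data}
To treat the two modes of convergence together, we attach to a family $(X^\ep)$ of random elements of $L^2_m$ the smallest number $\sn{X^\ep}=c\in[0,\infty]$ such that
\[
\limsup_{\ep\to0}\|X^\ep\|\le c\ \text{ a.s.}\qquad\text{and}\qquad\limsup_{\ep\to0}\E\|X^\ep\|^2\le c^2.
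\]
This quantity satisfies the triangle inequality. It vanishes exactly when $\|X^\ep\|^2\to0$ a.s.\ and in expectation.

We call a deterministic function $\varphi:\cO\to\R$ \emph{admissible} if it is bounded and its points of discontinuity form a Lebesgue null set.

\begin{lem}\label{lem:erg}
Let $F\in\LL$. Then, a.s., $F_\ep\in L^2_m$ for all $\ep$. If $\varphi$ is admissible, then $\sn{\varphi F_\ep}=\|\varphi\|\,\|F\|_{\LL}$.
\end{lem}

\begin{proof}
By \eqref{erg}, $M=\sup_{R\ge1}\fint_{\Pi_R}|F|^2$ is a.s.\ finite. By scaling, $\int_{\Pi_R}|F_\ep|^2\le MR^{d+2}$ for all $R\ge1$ and $\ep\le1$. For an integer $n\ge\sqrt{2T}$, it follows that
\[
\int_{\cO\setminus\Pi_n}|F_\ep|^2m\le M\sum_{j\ge n}(j+1)^{d+2}e^{-\theta j/2}.
\]
This tends to $0$ as $n\to\infty$, uniformly in $\ep$. The function $\varphi^2m{\bf 1}_{\cO\cap\Pi_n}$ is bounded, compactly supported and a.e.\ continuous, so it may be integrated against \eqref{erg}, applied to $|F|^2$. Hence $\|\varphi F_\ep\|\to\|\varphi\|\,\|F\|_{\LL}$ a.s.

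The convergence of $\E\|\varphi F_\ep\|^2$ is the same statement for the deterministic stationary field $(\E|F|^2)^{1/2}$, which has the same norm as $F$.
\end{proof}

The next lemma connects $S$ with $\Gamma$. It is the only place where a limit is taken in an oscillating equation.

\begin{lem}\label{lem:osc}
Let $\varphi$ be admissible and let $F\in\LL$ be a vector field with $\av F=0$. Then the pair
\[
\mathcal R^\ep(\varphi,F)=\big(S(\varphi F_\ep),\ DS(\varphi F_\ep)-\varphi\,(\Gamma F)_\ep\big)
\]
satisfies $\sn{\mathcal R^\ep(\varphi,F)}=0$.
\end{lem}

\begin{proof}
The map $\mathcal R^\ep$ is bilinear, and \eqref{Gbound}, \eqref{Sbound} and Lemma~\ref{lem:erg} give
\[
\sn{\mathcal R^\ep(\varphi,F)}\le2\|\varphi\|\,\|F\|_{\LL}.
\]
By Lemma~\ref{lem:dense} and the density of $C_c^\infty(\cO)$ in $L^2_m$, we may therefore assume that $\varphi\in C_c^\infty(\cO)$ and $F=LG$ with $G\in\cC$. In this case $\Gamma F=D\div G$.

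The vector field $\Phi^\ep=\ep^2\varphi\,G_\ep$ is smooth and compactly supported in $\cO$. Since $L\div\Phi^\ep=\div L\Phi^\ep$, we have
\begin{equation}\label{exact}
S(L\Phi^\ep)=\div\Phi^\ep.
\end{equation}
By the Leibniz rule, each component of
\[
L\Phi^\ep-\varphi\,(LG)_\ep,\qquad\div\Phi^\ep,\qquad D\div\Phi^\ep-\varphi\,(D\div G)_\ep
\]
is a finite sum of terms $\ep^j\psi H_\ep$, with $j\in\{1,2\}$, $\psi\in C_c^\infty(\cO)$ and $H\in\cC$. By Lemma~\ref{lem:erg}, $\sn{\,\cdot\,}$ vanishes on these three families. The claim now follows from \eqref{exact} and \eqref{Sbound}.
\end{proof}

\subsubsection{The proof of Theorem~\ref{thm:hom}}
Let $P=\sum_{j=0}^Np_j{\bf 1}_{E_j}$, where $p_j\in\R^d$, the sets $E_1,\dots,E_N$ are disjoint boxes in $\cO$, and $E_0$ is the rest of $\cO$. Such functions are dense in $L^2_m$, and each ${\bf 1}_{E_j}$ is admissible. Define
\[
F^j=b(p_j+w^{p_j})-\ol b(p_j),\qquad z^\ep=\sum_j{\bf 1}_{E_j}w^{p_j}_\ep.
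\]
Then $\av{F^j}=0$ and $\Gamma F^j=w^{p_j}$. Since the $E_j$ partition $\cO$,
\[
b_\ep(P+z^\ep)-\ol b(P)=\sum_j{\bf 1}_{E_j}F^j_\ep.
\]
Subtracting the equations \eqref{fix} for $u^\ep$ and $\ol u$, we thus find
\[
u^\ep-\ol u=Sr^\ep+\sum_jS({\bf 1}_{E_j}F^j_\ep),
\]
where
\[
r^\ep=\big[b_\ep(Du^\ep)-b_\ep(P+z^\ep)\big]+\big[\ol b(P)-\ol b(D\ol u)\big].
\]
Consequently the error $X^\ep=(u^\ep-\ol u,\ Du^\ep-D\ol u-z^\ep)$ satisfies
\[
X^\ep=(Sr^\ep,DSr^\ep)+\sum_j\mathcal R^\ep({\bf 1}_{E_j},F^j).
\]
Both $b_\ep$ and $\ol b$ are $\gamma$-Lipschitz, so $\|r^\ep\|\le\gamma\|X^\ep\|+2\gamma\|D\ol u-P\|$. As $\|X^\ep\|$ is a.s.\ finite, \eqref{Sbound} yields
\[
(1-\gamma)\|X^\ep\|\le2\gamma\|D\ol u-P\|+\sum_j\|\mathcal R^\ep({\bf 1}_{E_j},F^j)\|.
\]
By Lemma~\ref{lem:osc}, we conclude that
\begin{equation}\label{final}
\sn{(u^\ep-\ol u,\ Du^\ep-D\ol u-z^\ep)}\le\frac{2\gamma}{1-\gamma}\|D\ol u-P\|.
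\end{equation}
The first component does not depend on $P$. Letting $P\to D\ol u$ along a sequence, we get $\sn{u^\ep-\ol u}=0$. Taking $\theta=1/n$, $n\ge1$, gives one null set which serves for all $\theta>0$. \qed

\section{The scaling limit of \eqref{FS}}\label{sec:FS}

In addition to \eqref{noise}, we suppose that
\begin{equation}\label{hypA}
(\Omega_1,\mathcal F_1,\P_1,\tau^1)\text{ satisfies \eqref{env}, and }\mathcal A\text{ satisfies \eqref{hyp} on it.}
\end{equation}
We work on $\Omega=\Omega_0\times\Omega_1$, with $\P=\P_0\otimes\P_1$ and $\tau=(\tau^0,\tau^1)$.

The smoothness of $\mathcal A$ assumed in \cite{CDS} is not needed. The condition $\mathcal A(0)\in\LL$ is left implicit in section~4 of \cite{CDS}, where it is used to apply the homogenization theorem. It cannot be omitted. Indeed, take $A=0$ and $\mathcal A=p+\sum_k\xi_k\psi(x-k)$, where the $\xi_k$ are i.i.d.\ with $\E\xi_0^2=\infty$ and $\psi\in C_c^\infty((0,1)^d;\R^d)$ is not divergence free. Testing the equation in one cell bounds $|\xi_0|$ by a multiple of $\|U^\ep\|$, so $\E\|U^\ep\|^2=\infty$.

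We use the notion of solution of \cite[section 4]{CDS}, which also fixes the scaling of the noise as displayed in \eqref{FS}. Namely,
\begin{equation}\label{split}
U^\ep=\ep V_\ep+W^\ep,
\end{equation}
where $V$ is given by \eqref{V} and $W^\ep$ solves
\begin{equation}\label{W}
\partial_tW^\ep=\div\hat a_\ep(DW^\ep),\quad W^\ep(\cdot,0)=u_0,\qquad\hat a(p)=\mathcal A(p+DV)-DV.
\end{equation}

\begin{thm}\label{thm:FS}
Assume \eqref{noise} and \eqref{hypA}. There is a deterministic, strongly monotone and Lipschitz continuous $\ol a:\R^d\to\R^d$ with the following property. Let $u_0\in L^2(\R^d)$ and $T,\theta>0$, and let $\ol u$ solve \eqref{ivp} with $f=0$. Then
\[
\lim_{\ep\to0}\int_0^T\!\!\int_{\R^d}|U^\ep-\ol u|^2\rho_\theta\,dx\,dt=0\quad\text{in expectation and a.s.}
\]
\end{thm}

We first show that the terms which are not stationary are negligible. The notation is that of subsection~\ref{ss:hom}, with $C_0$ the constant of $\mathcal A$.

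\begin{lem}\label{lem:small}
Let $I(\ep)=\|(DV-Z)_\ep\|^2+\|\ep V_\ep\|^2$. Then, a.s., $I(\ep)$ is finite for all $\ep$. Moreover, $I(\ep)\to0$ a.s.\ and in expectation.
\end{lem}

\begin{proof}
By \eqref{attr},
\[
\E I(\ep)\le C\int_0^T\big((1+t/\ep^2)^{-1/2}+\ep t^{1/2}\big)\,dt\le C\ep.
\]
In particular, $\sum_nI(2^{-n})<\infty$ a.s. A change of variables gives
\[
I(\ep)=\int_0^{T/\ep^2}\!\!\int_{\R^d}\big(\ep^{d+2}|DV-Z|^2+\ep^{d+4}V^2\big)(y,s)\,m(\ep y,\ep^2s)\,dy\,ds.
\]
Since $m(\ep y,\ep^2s)$ is nonincreasing in $\ep$, we have $I(\ep)\le2^{d+4}I(2^{-n})$ whenever $2^{-n}\le\ep\le2^{1-n}$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:FS}]
The action $\tau^0$ is mixing, because events determined by increments in bounded subsets of $\Z^d\times\R$ become independent after a large shift. It follows that $\tau$ is ergodic. Indeed, for measurable rectangles $E=E_0\times E_1$ and $E'=E_0'\times E_1'$,
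\[
\P(E\cap\tau_{k,s}E')=\P_0(E_0)\P_0(E_0')\,\P_1(E_1\cap\tau^1_{k,s}E_1')+o(1)\quad\text{as }|k|+|s|\to\infty.
\]
By the mean ergodic theorem for $\tau^1$, the averages of this quantity over large boxes tend to $\P(E)\P(E')$. This extends to all events by approximation, and so invariant events are trivial.

Now let
\[
a(p)=\mathcal A(p+Z)-Z,
\]
with $Z$ from Theorem~\ref{thm:lin}. This field is stationary, satisfies \eqref{mon} with the same $C_0$, and obeys $|a(0)|\le|\mathcal A(0)|+(C_0+1)|Z|$. So \eqref{hyp} holds. Let $\ol a$ be its effective field, and let $u^\ep$ solve \eqref{pde} with $f=0$. Theorem~\ref{thm:hom} gives $\sn{u^\ep-\ol u}=0$.

The field $\hat a$ also satisfies \eqref{mon}, and $|\hat a(p)-a(p)|\le(C_0+1)|DV-Z|$ for all $p$. By Lemma~\ref{lem:small}, \eqref{fix} and \eqref{stab}, problem \eqref{W} has a unique solution, and $\|W^\ep-u^\ep\|\le CI(\ep)^{1/2}$ with $C=C(C_0)$. In view of \eqref{split},
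\[
\|U^\ep-\ol u\|\le(1+C)I(\ep)^{1/2}+\|u^\ep-\ol u\|.
\]
Both terms tend to $0$ a.s.\ and in mean square.
\end{proof}

\appendix
\section{Sublinearity of the corrector}

We prove Theorem~\ref{thm:cor}\,(ii). The dyadic summation in the next lemma is a standard device; compare \cite[Lemma 2]{BFO}. We write $[r]_n=(\fint_{\Pi_{2^n}}|r|^2)^{1/2}$. For $H\in\LL$, stationarity and \eqref{erg} give
\begin{equation}\label{means}
\E[H]_n^2=\|H\|_{\LL}^2\qquad\text{and}\qquad\lim_{n\to\infty}[H]_n=\|H\|_{\LL}\ \text{ a.s.}
\end{equation}

\begin{lem}\label{lem:poinc}
Let $r,Dr,q\in L^2_{\rm loc}(\R^{d+1})$, with $\partial_tr=\div q$ and $\int_{\Pi_1}r=0$. Then, for some $C=C(d)$ and all $n\ge0$,
\[
2^{-n}[r]_n\le C\sum_{j=0}^n2^{j-n}[(Dr,q)]_j.
\]
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty((-1/2,1/2)^d)$ with integral one, and let $\mu(t)=\int r(x,t)\zeta(x)\,dx$. Poincar\'e's inequality in space gives $[r-\mu]_0\le C[Dr]_0$. Since $\mu'=-\int q\cdot D\zeta$, the oscillation of $\mu$ on $(-1/2,1/2)$ is at most $C[q]_0$.

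Let $c_j$ be the mean of $r$ on $\Pi_{2^j}$. The two bounds and parabolic scaling give $[r-c_j]_j\le C2^j[(Dr,q)]_j$. We also have $|c_j-c_{j-1}|\le2^{(d+2)/2}[r-c_j]_j$ and $c_0=0$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}\,{\rm(ii)}]
The gradient of any solution satisfies \eqref{eqw}, so it equals $w^p$. The equation then determines the time derivative, and the normalization gives uniqueness.

For existence, let $F=b(p+w^p)-\ol b(p)$. By Lemma~\ref{lem:dense}, there are $G^i\in\cC$ such that $F^i=LG^i\to F$ in $\LL$. The functions $\psi^i=\div G^i-\int_{\Pi_1}\div G^i$ satisfy
\[
D\psi^i=\Gamma F^i,\qquad\partial_t\psi^i=\kappa\div(\Gamma F^i+F^i).
\]
By Lemma~\ref{lem:poinc}, \eqref{means} and \eqref{Gbound}, they form a Cauchy sequence in each $L^2(\Pi_{2^n}\times\Omega)$. The limit $\chi^p$ has mean zero on $\Pi_1$, and
\[
D\chi^p=\Gamma F=w^p,\qquad\partial_t\chi^p=\kappa\div(w^p+F)=\div a(p+w^p).
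\]

The same three facts, applied to $\chi^p-\psi^i$, give
\[
\limsup_{n\to\infty}2^{-n}[\chi^p-\psi^i]_n\le C\|F-F^i\|_{\LL}\ \text{ a.s.},\qquad
4^{-n}\E[\chi^p-\psi^i]_n^2\le C\|F-F^i\|^2_{\LL}.
\]
For fixed $i$, the function $\psi^i$ is a field in $\LL$ plus a square integrable random constant. Hence $2^{-n}[\psi^i]_n\to0$ a.s.\ and in mean square. Letting $i\to\infty$, we obtain the same for $2^{-n}[\chi^p]_n$.

Finally, if $2^{n-1}<R/\ep\le2^n$, then $\int_{\Pi_R}|\ep\chi^p_\ep|^2\le C(R,d)\,4^{-n}[\chi^p]_n^2$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} S.~Armstrong, A.~Bordas and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and regularity theory of parabolic equations}, arXiv:1705.07672.

\bibitem{AD} S.~Armstrong and P.~Dario, \emph{Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models}, arXiv:2203.14926.

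\bibitem{BCF} P.~Bella, A.~Chiarini and B.~Fehrman, \emph{A Liouville theorem for stationary and ergodic ensembles of parabolic systems}, arXiv:1706.03440.

\bibitem{BFO} P.~Bella, B.~Fehrman and F.~Otto, \emph{A Liouville theorem for elliptic systems with degenerate ergodic coefficients}, arXiv:1605.00687.

\bibitem{BL} S.~Brisard and F.~Legoll, \emph{Periodic homogenization using the Lippmann--Schwinger formalism}, arXiv:1411.0330.

\bibitem{CDS} P.~Cardaliaguet, N.~Dirr and P.~E.~Souganidis, \emph{Scaling limits and stochastic homogenization for some nonlinear parabolic equations}, J. Differential Equations 307 (2022), 389--443. Statement numbers refer to arXiv:2004.03857.

\bibitem{CF} J.~G.~Conlon and A.~Fahim, \emph{Strong convergence to the homogenized limit of parabolic equations with random coefficients}, Trans. Amer. Math. Soc. 367 (2015), 3041--3093.

\bibitem{DD} G.~Dal Maso and A.~Defranceschi, \emph{Correctors for the homogenization of monotone operators}, Differential Integral Equations 3 (1990), 1151--1166.

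\bibitem{EP} Y.~Efendiev and A.~Pankov, \emph{Homogenization of nonlinear random parabolic operators}, Adv. Differential Equations 10 (2005), 1235--1260.

\bibitem{Ev} L.~C.~Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{Fe} B.~Fehrman, \emph{Stochastic homogenization with space-time ergodic divergence-free drift}, arXiv:2207.14555.

\bibitem{FS} T.~Funaki and H.~Spohn, \emph{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. 185 (1997), 1--36.

\bibitem{GP} K.~Golden and G.~Papanicolaou, \emph{Bounds for effective parameters of heterogeneous media by analytic continuation}, Comm. Math. Phys. 90 (1983), 473--491.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Ka} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

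\bibitem{Lau} A.~Lau, \emph{Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast}, arXiv:2604.07528.

\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{MS} H.~Moulinec and P.~Suquet, \emph{A numerical method for computing the overall response of nonlinear composites with complex microstructure}, Comput. Methods Appl. Mech. Engrg. 157 (1998), 69--94.

\bibitem{Za} E.~H.~Zarantonello, \emph{Solving functional equations by contractive averaging}, Technical Report 160, Mathematics Research Center, University of Wisconsin, 1960.

\bibitem{ZKO} V.~V.~Zhikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Averaging of parabolic operators}, Trudy Moskov. Mat. Obshch. 45 (1982), 182--236.

\end{thebibliography}

\end{document}
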